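\documentclass[preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{Id}}

\title{Iterated magnitude homology without double complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{frontmatter}
\begin{abstract}
Roff has shown that the iterated magnitude homology of a group with a conjugation-invariant norm is ordinary group homology in length zero, and that in each positive length it vanishes below degree two and is freely generated in degree two by conjugacy classes of indecomposable elements. We give a short proof which works directly in the defining chain complex and uses no homological algebra beyond the definition of homology. Its main step is to write down the boundaries of two \(4 \times 3\) matrices. We also obtain Roff's suspension theorem for strict \(n\)-categories from an isomorphism of simplicial sets.
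\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

A group with a conjugation-invariant norm has two homology theories attached to it from the outset. As a group, it has group homology. As a metric space, it has \emph{magnitude homology}, introduced for graphs by Hepworth and Willerton \cite{HW} and for metric spaces and other enriched categories by Leinster and Shulman \cite{LS}. Each theory ignores half of the structure. Roff's \emph{iterated magnitude homology} \cite{Roff} uses both halves: the metric and the multiplication give the two directions of a bisimplicial abelian group, graded by length, and one takes the homology of its diagonal.

Theorem 7.11 of \cite{Roff} says what this invariant sees. In length zero it is the homology of the group. In length \(\ell > 0\) it begins in degree two, where it has one free generator for each conjugacy class of elements of norm \(\ell\) that cannot be split into two shorter factors whose norms add up to \(\ell\). The proof in Appendix A of \cite{Roff}, which is the only one we know of, first exchanges the diagonal for a double complex by the bisimplicial Eilenberg--Zilber theorem. Two general lemmas on double complexes reduce the problem to a computation of vertical and then horizontal homology. That computation uses the first magnitude homology of the underlying metric space, a factorization criterion for non-adjacent pairs, and a case analysis of the horizontal differential.

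This paper shows that it is easier to stay on the diagonal. In length zero the diagonal complex \emph{is} the bar complex of the group. In positive length its 2-simplices are \(3 \times 2\) matrices, and two explicit boundaries show that only the top two entries of the second column matter. The boundary formula then becomes a single four-term relation among pairs of group elements, from which the answer can be read off. This proves the full theorem, for norms that need not be symmetric or discrete, without quoting any other result.

Several of the ideas have a history. The two boundaries do by hand, in one degree, the job of the Eilenberg--Zilber homotopy, and our map \(\phi\) is modelled on a component of the Alexander--Whitney map (see \cite[\S8.5]{Weibel}). Relation \ref{P2} below is the one by which Leinster and Shulman compute first magnitude homology \cite{LS}. Passing from \(ga\) to \(hb\) by way of \(ha\) is the interchange law familiar from the Eckmann--Hilton argument \cite{EH}, and it appears in Roff's Lemma A.3. The closing translation from pairs of elements to conjugacy classes is also Roff's. Our contribution is the direct reduction of the diagonal complex, which makes the rest of the apparatus unnecessary.

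The suspension theorem for strict \(n\)-categories \cite[Theorem 8.3]{Roff} was likewise proved by way of a double complex, and it too becomes simpler on the diagonal: the iterated nerve of a suspension is isomorphic to the suspension of the iterated nerve. We claim no priority for this observation. Ozornova and Rovelli prove a related and harder compatibility for the complicial nerve \cite{OR}, and the various nerves of strict \(n\)-categories are compared by Ara and Maltsiniotis \cite{AM}.

\paragraph{The structure of the paper}
Section \ref{sec:normed} recalls the definitions and states the theorem on normed groups, and Section \ref{sec:proof} proves it. Section \ref{sec:ncats}, which is independent of the others, treats suspensions.

\section{Normed groups}\label{sec:normed}

The definitions in this section are those of \cite[\S\S5--7]{Roff}.

\begin{defn}
A \textbf{conjugation-invariant norm} on a group \(G\) with identity \(e\) is a function \(|-|: G \to [0,\infty)\) which vanishes only at \(e\), has \(|e| = 0\), and satisfies \(|gh| \leq |g| + |h|\) and \(|hgh^{-1}| = |g|\) for all \(g,h \in G\). An element \(g \neq e\) is \textbf{indecomposable} if \(|g| < |h^{-1}g| + |h|\) whenever \(h \neq e, g\).
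\end{defn}

Fix such a normed group \(\G = (G, |-|)\), and put \(d(a,b) = |b^{-1}a|\). The function \(d\) need not be symmetric, but it satisfies the triangle inequality, vanishes exactly on the diagonal, and is translation invariant: \(d(gah, gbh) = d(a,b)\). Consequently
\begin{equation}\label{eq:short}
d(ga, hb) \leq d(ga, ha) + d(ha, hb) = d(g,h) + d(a,b).
\end{equation}
An ordered pair \((a,c)\) of distinct elements is \textbf{adjacent} if there is no \(b \neq a,c\) with \(d(a,b) + d(b,c) = d(a,c)\). Thus \(g\) is indecomposable precisely when \((g,e)\) is adjacent.

The magnitude nerve of \((G,d)\) is freely generated in degree \(q\) by columns \(x = (x_0, \ldots, x_q)\) of elements of \(G\), graded by their \textbf{length} \(\sum_{i=1}^{q} d(x_{i-1}, x_i)\). The double magnitude nerve of \(\G\) is the bar construction on it, so in bidegree \((p,q)\) it is generated by lists of \(p\) such columns. Its vertical faces delete rows and its horizontal faces multiply or delete columns, with the proviso that a face which loses length is zero. Iterated magnitude homology is the homology of the diagonal \(p=q\), which we now write out.

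\begin{defn}\label{def:MC}
An \textbf{\(n\)-simplex} is a matrix over \(G\) with rows numbered \(0, \ldots, n\) and columns numbered \(1, \ldots, n\). Its \textbf{length} is the sum of the lengths of its columns. Its \textbf{face} \(\delta_i\) is obtained by deleting row \(i\) and then
\begin{itemize}
\item deleting the first column, if \(i = 0\);
\item replacing columns \(i\) and \(i+1\) by their entrywise product, if \(0 < i < n\);
\item deleting the last column, if \(i = n\).
\end{itemize}
By the triangle inequality and \eqref{eq:short}, none of these operations increases length.

For \(\ell \geq 0\), let \(MC_n^\ell\) be the free abelian group on the \(n\)-simplices of length \(\ell\), and let any simplex of length less than \(\ell\) stand for \(0\) in this group. The \textbf{iterated magnitude complex} is \(MC_\bullet^\ell\) with differential \(\partial = \sum_i (-1)^i \delta_i\), and its homology is the \textbf{iterated magnitude homology} \(MH_\bullet^\ell(\G)\).
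\end{defn}

The formula for \(\partial\) is valid on every simplex of length \emph{at most} \(\ell\), since the faces of a simplex shorter than \(\ell\) are themselves shorter than \(\ell\).

\begin{thm}[Roff \cite{Roff}, Theorem 7.11]\label{thm:main}
For every group \(\G = (G, |-|)\) with a conjugation-invariant norm, the following hold.
\begin{enumerate}[label=(\roman*)]
\item \(MH_\bullet^0(\G)\) is isomorphic to the integral group homology \(H_\bullet(G)\).
\item If \(\ell > 0\), then \(MH_0^\ell(\G)\) and \(MH_1^\ell(\G)\) are zero.
\item If \(\ell > 0\), then \(MH_2^\ell(\G)\) is free abelian on the set of conjugacy classes of indecomposable elements of norm \(\ell\).
\end{enumerate}
\end{thm}

\section{Magnitude homology of normed groups}\label{sec:proof}

We first express \(MH_2^\ell(\G)\) as a cokernel, then reduce its generators to pairs of group elements, and finally determine the relations among those pairs.

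\paragraph{Conventions}
Until the proof of Theorem \ref{thm:main}, we fix \(\ell > 0\) and consider only simplices of length at most \(\ell\). A simplex is written as the list of its columns, separated by bars. Subscripts select entries from a column, so that \(x_{001} = (x_0, x_0, x_1)\), and \(e\) also denotes any column of identity elements. In this notation,
\begin{equation}\label{eq:boundary}
\begin{split}
\partial(x \mid y \mid z) = {} & (y_{123} \mid z_{123}) - (x_{023}\,y_{023} \mid z_{023}) \\
& + (x_{013} \mid y_{013}\,z_{013}) - (x_{012} \mid y_{012}).
\end{split}
\end{equation}
Define \(s: MC_1^\ell \to MC_2^\ell\) by \(s(x) = (x_{001} \mid e)\), and put
\[Q = MC_2^\ell \big/ \left(\im s + \partial MC_3^\ell\right).\]

\begin{lem}\label{lem:split}
We have \(MH_0^\ell(\G) = MH_1^\ell(\G) = 0\) and \(MH_2^\ell(\G) \cong Q\).
\end{lem}

\begin{proof}
The only 0-simplex is the empty matrix, which has length \(0\), so \(MC_0^\ell = 0\). The faces of \(s(x)\) are \(e\), \(x\) and \(x_{00}\), of which the first and last have length \(0\). Hence \(\partial s = -\id\). It follows that every 1-chain is a boundary and that \(MC_2^\ell = \ker \partial \oplus \im s\), whence \(\ker \partial / \partial MC_3^\ell \cong Q\).
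\end{proof}

For \(d(a,b) \leq \ell\), write \(\langle a, b \rangle\) for the class in \(Q\) of the 2-simplex \((e \mid (a,b,b))\). The next lemma is the heart of the proof.

\begin{lem}\label{lem:reduce}
In \(Q\), every 2-simplex \((x \mid y)\) is equal to \(\langle y_0, y_1 \rangle\).
\end{lem}

\begin{proof}
The 3-simplices
\[
\begin{bmatrix} x_0 & e & y_0 \\ x_0 & e & y_0 \\ x_1 & e & y_1 \\ x_2 & e & y_2 \end{bmatrix}
\quad \text{and} \quad
\begin{bmatrix} x_0 & y_0 & e \\ x_1 & y_1 & e \\ x_1 & y_1 & e \\ x_2 & y_2 & e \end{bmatrix}
\]
have the same length as \((x \mid y)\). Their boundaries give the following equations in \(Q\):
\begin{align}
(e \mid y) - (x \mid y) + (x_{002} \mid y_{002}) - (x_{001} \mid e) &= 0, \label{eq:first}\\
(y_{112} \mid e) - (xy \mid e) + (x \mid y) - (x_{011} \mid y_{011}) &= 0. \label{eq:second}
\end{align}
Put \(y = e\) in \eqref{eq:first}. The first term has length \(0\) and the last two lie in \(\im s\), so every simplex of the form \((x \mid e)\) vanishes in \(Q\). Equation \eqref{eq:second} therefore says that
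\begin{equation}\label{eq:bottom}
(x \mid y) = (x_{011} \mid y_{011})
\end{equation}
for every 2-simplex. In particular \((x_{002} \mid y_{002}) = (x_{000} \mid y_{000}) = 0\), so \eqref{eq:first} says that \((x \mid y) = (e \mid y)\). By \eqref{eq:bottom} again, \((e \mid y) = (e \mid y_{011}) = \langle y_0, y_1 \rangle\).
\end{proof}

\begin{prop}\label{prop:presentation}
The group \(Q\) is isomorphic to the abelian group \(P\) with a generator \([a,b]\) for each pair such that \(d(a,b) \leq \ell\), and with relations
\begin{enumerate}[label=\textup{(P\arabic*)}, leftmargin=3em]
\item \([a,b] = 0\) if \(d(a,b) < \ell\); \label{P1}
\item \([a,c] = [a,b] + [b,c]\) if \(d(a,b) + d(b,c) \leq \ell\); \label{P2}
\item \([gah, gbh] = [a,b]\) for all \(g,h \in G\). \label{P3}
\end{enumerate}
\end{prop}

\begin{proof}
We first check that the classes \(\langle a,b \rangle\) satisfy these relations. Relation \ref{P1} holds because \((e \mid (a,b,b))\) has length \(d(a,b)\). Now apply Lemma \ref{lem:reduce} to the four terms of \eqref{eq:boundary}, taking \(x = e\), \(y = (g,h,h,h)\) and \(z = (a,b,c,c)\). This gives
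\[\langle b,c \rangle - \langle a,c \rangle + \langle ga, hb \rangle - \langle g,h \rangle = 0\]
whenever \(d(g,h) + d(a,b) + d(b,c) \leq \ell\). The case \(g = h = e\) is \ref{P2}. The case \(g = h\), \(b = c\) is invariance under left translation, and the case \(a = b = c\) is invariance under right translation; together they give \ref{P3}. So there is a homomorphism \(\psi: P \to Q\) with \(\psi[a,b] = \langle a,b \rangle\), and it is surjective by Lemma \ref{lem:reduce}.

In the other direction, define \(\phi: MC_2^\ell \to P\) by \(\phi(x \mid y) = [y_0, y_1]\). By \ref{P1}, this formula is also correct on simplices shorter than \(\ell\), and \(\phi s = 0\). By \eqref{eq:boundary},
\[\phi\,\partial(x \mid y \mid z) = [z_1, z_2] - [z_0, z_2] + [y_0z_0, y_1z_1] - [y_0, y_1].\]
Since \(d(y_0,y_1) + d(z_0,z_1) + d(z_1,z_2) \leq \ell\), relations \ref{P2} and \ref{P3} give
\begin{align*}
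[z_0, z_2] &= [z_0, z_1] + [z_1, z_2], \\
[y_0z_0, y_1z_1] &= [y_0z_0, y_1z_0] + [y_1z_0, y_1z_1] = [y_0, y_1] + [z_0, z_1].
\end{align*}
Thus \(\phi\,\partial = 0\), and \(\phi\) descends to \(Q\). As \(\phi\psi = \id\), the map \(\psi\) is also injective.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A simplex of length \(0\) has constant columns, so it is just a tuple in \(G^n\), and its faces drop an outer entry or multiply two consecutive entries. Hence \(MC_\bullet^0\) is the bar complex of \(G\), which proves (i). Part (ii) is contained in Lemma \ref{lem:split}.

For (iii), we must identify the group \(P\). In the presence of \ref{P1}, relation \ref{P2} is vacuous when \(b\) equals \(a\) or \(c\). For any other \(b\), both \(d(a,b)\) and \(d(b,c)\) are positive, hence both are less than \(\ell\), and the relation says \([a,c] = 0\). So \ref{P1} and \ref{P2} amount to discarding every generator except the adjacent pairs at distance \(\ell\). Translations preserve distance and adjacency, so by \ref{P3} the group \(P\) is free on the orbits of these pairs under two-sided translation.

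The orbit of \((a,b)\) contains \((b^{-1}a, e)\), and \((g,e)\) and \((g',e)\) lie in the same orbit exactly when \(g\) and \(g'\) are conjugate. Finally, \((g,e)\) is an adjacent pair at distance \(\ell\) exactly when \(g\) is indecomposable of norm \(\ell\).
\end{proof}

\begin{eg}
The proof supplies explicit generators. The conjugacy class of an indecomposable element \(g\) corresponds to the cycle
\[
\begin{bmatrix} e & g \\ e & e \\ e & e \end{bmatrix} - \begin{bmatrix} g & e \\ g & e \\ e & e \end{bmatrix},
\]
whose image in \(Q\) is \(\langle g, e \rangle\). For instance, give the symmetric group on \(m \geq 2\) letters the word norm with respect to all transpositions. The indecomposable elements are the transpositions, so \(MH_2^1 \cong \Z\), generated by this cycle for any transposition \(g\), and \(MH_2^\ell = 0\) for all other \(\ell > 0\).
\end{eg}

\section{Magnitude homology of suspensions}\label{sec:ncats}

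The magnitude nerve of a small strict \(n\)-category is defined by repeatedly taking a diagonal \cite[Definition 8.1]{Roff}. Since the free abelian group functor turns products into tensor products and disjoint unions into direct sums, that nerve is freely generated by the following simplicial set.

\begin{defn}
For a set \(\X\), let \(N^0\X\) be the constant simplicial set on \(\X\). For a strict \(n\)-category \(\X\) with \(n \geq 1\), let
\[(N^n\X)_k = \coprod_{x_0, \ldots, x_k \in \mathrm{ob}(\X)} \; \prod_{i=1}^k \left(N^{n-1}\X(x_{i-1}, x_i)\right)_k.\]
The \(i\)th face map applies \(\delta_i\) in each factor and then removes \(x_i\), either by composing the two factors that meet there or by dropping an outer factor. The \(i\)th degeneracy map applies \(\sigma_i\) in each factor and then repeats \(x_i\), inserting an identity. (Composition makes sense because, inductively, \(N^{n-1}\) preserves finite products.) The \textbf{magnitude homology} of \(\X\) is \(MH_\bullet^n(\X) = H_\bullet(N^n\X)\).
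\end{defn}

The \textbf{suspension} \(\Gamma\X\) is the strict \((n+1)\)-category with objects \(A\) and \(B\) in which \(\Gamma\X(A,B) = \X\), the hom-object \(\Gamma\X(B,A)\) is empty, and \(\Gamma\X(A,A)\) and \(\Gamma\X(B,B)\) are terminal. The \textbf{suspension} \(SY\) of a nonempty simplicial set \(Y\) is obtained from \(\Delta^1 \times Y\) by collapsing each of the two ends to a point.

\begin{prop}\label{prop:susp}
If \(\X\) is a nonempty strict \(n\)-category, then \(N^{n+1}\Gamma\X \cong S(N^n\X)\).
\end{prop}

\begin{proof}
Put \(Y = N^n\X\). The nonempty summands of \((N^{n+1}\Gamma\X)_k\) are indexed by the sequences \(t = (A, \ldots, A, B, \ldots, B)\), that is, by the \(k\)-simplices of \(\Delta^1\). If \(t\) is constant, its summand is a point. Otherwise one factor is \(Y_k\) and the rest are points. So in each degree there is a surjection \(\Delta^1 \times Y \to N^{n+1}\Gamma\X\), sending \((t,y)\) to the element \(y\) of the summand indexed by \(t\), or to the unique element if \(t\) is constant. Its only effect is to collapse the two ends. It is simplicial, because composing with an identity changes nothing, and a face map drops the factor \(Y_k\) exactly when it makes \(t\) constant.
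\end{proof}

\begin{thm}[Roff \cite{Roff}, Theorem 8.3]
For a nonempty strict \(n\)-category \(\X\), we have
\[MH_0^{n+1}(\Gamma\X) \cong \Z, \qquad MH_1^{n+1}(\Gamma\X) \oplus \Z \cong MH_0^n(\X),\]
and \(MH_k^{n+1}(\Gamma\X) \cong MH_{k-1}^n(\X)\) for every \(k \geq 2\).
\end{thm}

\begin{proof}
For nonempty \(Y\), the suspension \(SY\) is connected, and the classical suspension isomorphism gives \(\widetilde{H}_k(SY) \cong \widetilde{H}_{k-1}(Y)\) for \(k \geq 1\) \cite[Chapter 2]{Hatcher}. Take \(Y = N^n\X\), and use Proposition \ref{prop:susp} together with \(H_0(Y) \cong \widetilde{H}_0(Y) \oplus \Z\).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM}
D.~Ara and G.~Maltsiniotis.
Comparaison des nerfs \(n\)-cat\'egoriques.
arXiv:2010.00266, 2020.

\bibitem{EH}
B.~Eckmann and P.~J. Hilton.
Group-like structures in general categories I. Multiplications and comultiplications.
\emph{Mathematische Annalen}, 145:227--255, 1962.

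\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{HW}
R.~Hepworth and S.~Willerton.
Categorifying the magnitude of a graph.
\emph{Homology, Homotopy and Applications}, 19(2):31--60, 2017.

\bibitem{LS}
T.~Leinster and M.~Shulman.
Magnitude homology of enriched categories and metric spaces.
\emph{Algebraic \& Geometric Topology}, 21:2175--2221, 2021.

\bibitem{OR}
V.~Ozornova and M.~Rovelli.
Fundamental pushouts of \(n\)-complicial sets.
arXiv:2005.05844, 2020.

\bibitem{Roff}
E.~Roff.
Iterated magnitude homology.
arXiv:2309.00577, 2023.

\bibitem{Weibel}
C.~A. Weibel.
\emph{An Introduction to Homological Algebra}.
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
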